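# When Bianchi permutability fails: a classification, and global Bianchi cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bianchi permutability theorem for Ribaucour transformations is known under a commutation hypothesis on the two transforms, and this hypothesis can fail. We determine exactly which submanifolds, of any dimension and codimension, and which Legendre immersions admit such a failure locally. For all others the theorem holds unconditionally. We also show that $n$ permuting transforms generate a family of Legendre maps parametrised by $O(n)$, almost all of whose members are globally defined. This gives global Bianchi $n$-cubes with no independence assumption.

## 1. Introduction

All objects are smooth, and open sets are non-empty.

### 1.1. Setting

**Submanifolds.** Let $x:\Sigma\to\mathbb R^{m+1}$ be an immersion of positive codimension, with second fundamental form $\alpha$ and shape operators $A_\nu$. A *datum* for $x$ is a pair $F:\Sigma\to\mathbb R^{m+1}$, $\varphi:\Sigma\to\mathbb R$ such that
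$$dF=dx\circ\Phi,\qquad d\varphi=\langle F,dx\rangle \tag{1}$$
for some endomorphism field $\Phi$. Since $d^2\varphi=0$, the tensor $\Phi$ is symmetric. Since $d^2F=0$, it is a Codazzi tensor commuting with every $A_\nu$.

By [DT, Theorem 17], the Ribaucour transforms of $x$ are locally the maps
$$\hat x=x-2\varphi F/|F|^2,$$
where $\varphi\ne0$, $F\neq0$ and $r=I-2\varphi|F|^{-2}\Phi$ is invertible. We say that two transforms *permute* if their tensors $\Phi$, or equivalently their tensors $r$, commute. The theory is conformally invariant, so it also covers the other space forms.

**Legendre maps.** We follow [BH]. Put $\mathbb E=\mathbb R^{m+2,2}$. A *Legendre map* on an $m$-manifold $M$ is a bundle $f\subset M\times\mathbb E$ of null 2-planes with $(d\sigma,\sigma')=0$ for all sections $\sigma,\sigma'$. Two Legendre maps $f,\hat f$ form a *Ribaucour pair* if $s=f\cap\hat f$ is a line bundle (the enveloped sphere congruence) and the metric connection induced by $d$ on $(f+\hat f)/s$ is flat.

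A Ribaucour transform $f_i$ of $f$ locally has a section $\xi_i$, nowhere in $f$, with $d\xi_i\perp f$ (Lemma 1). We write $s_i=f\cap f_i$, and say that $f_1,f_2$ *permute* if $(d\xi_1\wedge d\xi_2)=0$. When $s_1,s_2$ are pointwise distinct, this holds exactly when $f,f_1,f_2$ can locally be completed to a Bianchi quadrilateral (Lemma 2). The two Demoulin families then exist.

If $f$ is an immersion, $TM$ is the direct sum of the curvature spaces of $f$. Near each point of a dense open set these form smooth distributions $E_i$. For the lift of a hypersurface they are the principal distributions [C, Chapter 4].

### 1.2. Previous results

Bianchi proved the permutability theorem for generic surfaces. Dajczer and Tojeiro [DT] extended it to all dimensions and codimensions under the hypothesis $[\Phi_1,\Phi_2]=0$. Burstall and Hertrich-Jeromin [BH] proved the version for Legendre maps. They showed that the hypothesis is necessary and sufficient for the Legendre lifts to lie in a Bianchi quadrilateral [BH, Theorems 3.2, 3.4, 5.4], and that it can fail for a piece of a round 2-sphere [BH, §6].

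The later treatments [DFT, Ge, GT] retain the hypothesis. It follows from linear algebra when, for instance, some shape operator has simple eigenvalues. To my knowledge, the submanifolds on which it can fail have not been determined.

The cube theorem is due to Ganzha and Tsarev for triply orthogonal systems. For Legendre maps it is [BH, Theorem 3.7], under pointwise general position assumptions. Dajczer, Florit and Tojeiro [DFT, Theorem 2] proved the $n$-cube theorem for independent transforms and a generic choice of the fourth vertices $f_{ij}$; see also [GT, Theorem 8]. Their vertices are vectorial Ribaucour transforms, defined where a certain matrix function is invertible.

### 1.3. New results

**Theorem A.** *For an immersion $x:\Sigma\to\mathbb R^{m+1}$ the following are equivalent.*

**(a)** *On some open set, $x$ has two Ribaucour transforms that do not permute.*

**(b)** *On some open set there are a normal field $\eta$ and functions $u,v$ with $du\wedge dv\neq0$ such that*
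$$\alpha(\operatorname{grad}u,\cdot)=du\otimes\eta,\qquad \alpha(\operatorname{grad}v,\cdot)=dv\otimes\eta .$$

**(c)** *Some open set is a product manifold $S\times B$, with $q=\dim S\ge2$ and $B$ possibly a point, such that:*

- *the two factors are orthogonal;*
- *$x$ maps each $S\times\{b\}$ onto an open piece of a round $q$-sphere or affine $q$-plane;*
- *for some normal field $\eta$, we have $\alpha(Z,\cdot)=\langle Z,\cdot\rangle\eta$ for all $Z$ tangent to $S$.*

*In (a), the transforms can be chosen pointwise distinct.*

Thus the commutation hypothesis can be deleted from the permutability theorem for every submanifold that contains no piece of type (c). Every piece of type (c) carries counterexamples. These pieces are Ribaucour partial tubes, so they have the explicit local parametrisation of Chion and Tojeiro [CT, Corollary 10].

**Theorem B.** *For a Legendre immersion $f$ the following are equivalent.*

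**(a)** *On some open set, $f$ has two Ribaucour transforms that do not permute.*

**(b)** *On some open set there are a curvature distribution $E_i$ and a submersion to $\mathbb R^2$ that is constant along every $E_j$ with $j\ne i$.*

*In (a), the transforms can be chosen with pointwise distinct sphere congruences.*

Section 5 gives examples. They show that the multiplicities of the principal curvatures decide the question when $m\le3$, but not when $m=4$.

**Theorem C.** *Let $f$ be a Legendre map on a simply connected manifold $M$, and let $f_1,\dots,f_n$ be Ribaucour transforms of $f$ that permute pairwise. There is a family of Legendre maps $f^g$, $g\in O(n)$, defined and jointly smooth on an open subset of $M\times O(n)$, with the following properties.*

1. *The identity gives $f$, and the $i$-th coordinate reflection gives $f_i$. If $g^{-1}h$ is a reflection, then $f^g\cap f^h\neq0$ wherever both are defined, and they form a Ribaucour pair wherever they differ.*
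2. *If $f+f_1+\dots+f_n$ has rank $n+2$ everywhere, then every $f^g$ is defined on all of $M$.*
3. *In all cases, $f^g$ is defined on all of $M$ for $g$ outside a set of Hausdorff codimension at least 1. The codimension is at least 2 if there is no point at which $s_1,\dots,s_n$ all coincide.*
4. *Each skew-symmetric $n\times n$ matrix $C$ determines a cube $(f_I^C)_{I\subset\{1,\dots,n\}}$ in this family, with $f^C_\emptyset=f$, $f^C_{\{i\}}=f_i$, and adjacent vertices related as in 1. If $s_i,s_j$ are pointwise distinct, $C_{ij}\in\mathbb R$ parametrises all fourth vertices for $f,f_i,f_j$. For almost every $C$, all $2^n$ vertices are defined on all of $M$, and every edge is a Ribaucour pair on a dense open set.*

If $f$ is an immersion that does not satisfy Theorem B(b), then Theorem C applies to any $n$ of its Ribaucour transforms. As in [BH], the Legendre maps produced need not be immersions.

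The construction for Theorem C uses the potential $\Omega$ of the vectorial Ribaucour transformation [LM, DFT]. What is new there is the compact family and the global regularity without independence assumptions.

## 2. Data for Legendre maps

A *datum* for a Legendre map $f$ is a map $\xi:M\to\mathbb E$ with $d\xi\perp f$. Constant vectors and sections of $f$ are data. For two data put
$$\omega(\xi,\xi')=(d\xi\wedge d\xi')=d(\xi,d\xi').$$
This exact 2-form does not change when sections of $f$ are added to $\xi$ or $\xi'$.

**Lemma 1.**

(i) *Let $f,\hat f$ be Legendre maps meeting in a line bundle $s$. They form a Ribaucour pair if and only if $\hat f$ locally has a section $\xi$ that is nowhere in $f$ and is a datum for $f$. Such a section is unique modulo $s$ up to a constant factor. It exists globally if $M$ is simply connected.*

(ii) *A datum $\xi$ that is nowhere in $f^\perp$ can be made null by adding a section of $f$. Then $(f\cap\xi^\perp)\oplus\mathbb R\xi$ is a Ribaucour transform of $f$.*

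*Proof.* (i) The bundle $(f+\hat f)/s$ has signature $(1,1)$. Hence its metric connection is flat exactly when the null line bundle $\hat f/s$ has non-zero local parallel sections. A section $\xi$ of $\hat f$ is parallel modulo $s$ exactly when $d\xi\perp f+\hat f$, and $d\xi\perp\hat f$ is automatic.

(ii) For $\sigma\in f$ we have $(\xi+\sigma,\xi+\sigma)=(\xi,\xi)+2(\xi,\sigma)$, which gives the first claim. If $\xi$ is null and $\sigma$ is a section of $f\cap\xi^\perp$, then $(d\sigma,\xi)=-(\sigma,d\xi)=0$. So the new bundle is Legendre, and (i) applies. ∎

**Lemma 2.** *Let $f_1,f_2$ be Ribaucour transforms of $f$, with sections $\xi_1,\xi_2$ as in Lemma 1(i) and with $s_1,s_2$ pointwise distinct. They locally have a common Ribaucour transform pointwise distinct from $f$ if and only if $\omega(\xi_1,\xi_2)=0$.*

*Proof.* The bundle $V=f_1\oplus f_2\supset f$ has signature $(2,2)$. Write $d=\nabla+\beta$ on its sections, with $\beta$ taking values in $V^\perp$.

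By [BH, Theorems 3.2 and 3.4], the fourth map exists locally if and only if $\nabla$ is flat. By [BH, Proposition 3.5], this holds if and only if $(R^\nabla\xi_1,\xi_2)=0$. By the Gauss equation, this is equivalent to $(\beta\xi_1\wedge\beta\xi_2)=0$. Finally, $\nabla\xi_i$ takes values in the null bundle $V\cap f^\perp=f$, so $(\beta\xi_1\wedge\beta\xi_2)=\omega(\xi_1,\xi_2)$. ∎

To compare the two kinds of data, write $\mathbb E=\mathbb R^{m+1}\oplus\operatorname{span}(o,\infty)\oplus\mathbb Rt$, with $o,\infty$ null and $(o,\infty)=(t,t)=-1$. The lift $f$ of a hypersurface $x$ with unit normal $\nu$ is spanned by
$$o+x+\tfrac12|x|^2\infty,\qquad \nu+\langle x,\nu\rangle\infty+t .$$
Modulo $f$, every map $\xi$ has a unique expression $F+(\langle F,x\rangle-\varphi)\infty$. The condition $d\xi\perp f$ is then exactly (1). For two data with tensors $\Phi,\Psi$,
$$\omega(X,Y)=\langle\Phi X,\Psi Y\rangle-\langle\Phi Y,\Psi X\rangle=-\langle[\Phi,\Psi]X,Y\rangle. \tag{2}$$

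## 3. The obstruction splits into closed forms

Consider a hypersurface of $\mathbb R^{m+1}$ with shape operator $A$. Assume that its distinct principal curvatures $\lambda_i$ have constant multiplicities, with eigenbundles $E_i$. A subscript $i$ on a vector denotes its $E_i$-component.

Take two data with tensors $\Phi,\Psi$. These preserve each $E_i$, so the closed form (2) is a sum $\omega=\sum_i\omega_i$, where $\omega_i(X,Y)=\omega(X_i,Y_i)$. The main step of the paper is the following.

**Proposition 3.** *Each $\omega_i$ is closed.*

*Proof.* Put $T(X,Y)=(\nabla_XA)Y$ and $T(X,Y,Z)=\langle T(X,Y),Z\rangle$. By the Codazzi equation, $T$ is totally symmetric. For $Y\in\Gamma E_j$ and $Z\in\Gamma E_l$, differentiating $AY=\lambda_jY$ gives
$$T(X,Y,Z)=(\lambda_j-\lambda_l)\langle\nabla_XY,Z\rangle+(X\lambda_j)\langle Y,Z\rangle. \tag{3}$$
Hence, if $j,l\ne i$,
$$[Y,Z]_i=\Big(\frac1{\lambda_l-\lambda_i}-\frac1{\lambda_j-\lambda_i}\Big)T(Y,Z)_i. \tag{4}$$

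For distinct $i,j,l$, let $T_{ijl}\in E_i\otimes E_j\otimes E_l$ be the corresponding component of $T$, and set
$$a=\lambda_j-\lambda_l,\qquad b=\lambda_l-\lambda_i,\qquad c=\lambda_i-\lambda_j .$$
For an endomorphism $N$ preserving the eigenbundles, let $N^{(k)}$ denote its action on the $k$-th tensor factor.

**Step 1: a first-order identity.** The tensor $T'(X,Y,Z)=\langle(\nabla_X\Phi)Y,Z\rangle$ is also totally symmetric. Differentiating $[A,\Phi]=0$ gives $[\nabla_XA,\Phi]+[A,\nabla_X\Phi]=0$. Therefore
$$aT'_{ijl}=(\Phi^{(2)}-\Phi^{(3)})T_{ijl},\qquad cT'_{ijl}=(\Phi^{(1)}-\Phi^{(2)})T_{ijl}.$$
Eliminating $T'$, we get
$$(a\Phi^{(1)}+b\Phi^{(2)}+c\Phi^{(3)})T_{ijl}=0. \tag{5}$$
The same holds for $\Psi$.

The operators annihilating $T_{ijl}$ are closed under commutators. Put $J=[\Phi,\Psi]$ and $\Theta=[\Phi,J]$. Taking two commutators gives
$$(a^3\Theta^{(1)}+b^3\Theta^{(2)}+c^3\Theta^{(3)})T_{ijl}=0. \tag{6}$$
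Note that $\Theta$ is symmetric and has trace zero on every eigenbundle.

**Step 2: a second-order identity.** This is the computation behind Cartan's identity for isoparametric hypersurfaces. Fix a point and vectors $X\in E_i$, $Y\in E_j$ with $i\ne j$. Work in a parallel frame along the geodesic with initial velocity $X$, and extend $Y$ along it so that $(A-\lambda_j)Y=0$. Then
$$(A'-\lambda_j')Y+(A-\lambda_j)Y'=0,$$
$$\langle A''Y,Y\rangle=\lambda_j''|Y|^2-2\langle Y',(A'-\lambda_j')Y\rangle .$$
It follows that
$$\langle(\nabla^2_{X,X}A)Y,Y\rangle=\operatorname{Hess}\lambda_j(X,X)\,|Y|^2-2\sum_{l\ne j}\frac{|T(X,Y)_l|^2}{\lambda_j-\lambda_l}. \tag{7}$$
By (3) and the symmetry of $T$, the term $l=i$ has numerator $(Y\lambda_i)^2|X|^2$.

Subtract from (7) the same formula with $(X,i)$ and $(Y,j)$ interchanged. By the Codazzi equation and the Ricci identity, the left side becomes $\langle[R(X,Y),A]X,Y\rangle$. By the Gauss equation, this equals $(\lambda_j-\lambda_i)\lambda_i\lambda_j|X|^2|Y|^2$. Thus there are quadratic forms $Q$ on $E_i$ and $Q'$ on $E_j$ with
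$$\sum_{l\ne i,j}\frac{|T(X,Y)_l|^2}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)}=Q(X)|Y|^2+|X|^2Q'(Y).$$

Let $X$ and $Y$ run through orthonormal eigenbases of $\Theta$ in $E_i$ and $E_j$. Multiply by the product of the two eigenvalues and sum. The right side sums to zero, because $\Theta$ is trace-free on both spaces. Hence
$$\sum_{l\ne i,j}\frac{\langle\Theta^{(1)}T_{ijl},\Theta^{(2)}T_{ijl}\rangle}{(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)}=0. \tag{8}$$

**Step 3: a sum of squares.** Multiply (8) by $(\lambda_i-\lambda_j)^{-4}$ and sum over all unordered pairs $\{i,j\}$. We collect the three terms belonging to one unordered triple $\{i,j,l\}$. Put
$$t_1=a^3\Theta^{(1)}T_{ijl},\qquad t_2=b^3\Theta^{(2)}T_{ijl},\qquad t_3=c^3\Theta^{(3)}T_{ijl}.$$
The pair $\{i,j\}$ contributes $-\langle t_1,t_2\rangle/(abc)^4$, and the other two pairs contribute cyclically. By (6), $t_1+t_2+t_3=0$. So the triple contributes
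$$-\frac{\langle t_1,t_2\rangle+\langle t_2,t_3\rangle+\langle t_3,t_1\rangle}{(abc)^4}=\frac{|t_1|^2+|t_2|^2+|t_3|^2}{2(abc)^4}.$$
These non-negative numbers add up to zero. Therefore $\Theta^{(1)}T_{ijl}=0$ for all distinct $i,j,l$.

Let $G\subset E_i$ be the span of the vectors $T(Y,Z)_i$ with $Y\in E_j$, $Z\in E_l$. We have shown that $\Theta|_G=0$. By (5), $G$ is invariant under $\Phi$ and $\Psi$. Taking traces on $G$,
$$0=\operatorname{tr}(\Psi\Theta)=-\operatorname{tr}(J^2).$$
As $J$ is skew, $J|_G=0$. The right side of (4) vanishes when $j=l$, so we conclude that
$$J\,[Y,Z]_i=0\qquad\text{for all }Y,Z\in\Gamma(E_i^\perp). \tag{9}$$

**Step 4: closedness.** Evaluate $d\omega_i$ on three sections of eigenbundles. If two of them, $Y$ and $Z$, lie in $E_i^\perp$, then
$$d\omega_i(Y,Z,\cdot)=-\omega_i([Y,Z],\cdot)=0$$
by (9). Otherwise two of them lie in $E_i$. By the first case, every $d\omega_j$ with $j\ne i$ then vanishes on the triple. So $d\omega_i=d\omega=0$ on it as well. ∎

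Now fix $i$ and write $D=E_i$. Let $\mathcal K$ be the $C^\infty$-module generated by the sections of $D^\perp$ and their iterated brackets.

**Proposition 4.** *We have $\omega_i(Z,\cdot)=0$ for all $Z\in\mathcal K$. Moreover, the tensor $\Phi$ of any datum preserves $\mathcal K$.*

*Proof.* The vector fields annihilating a closed form are closed under brackets. So the first claim follows from Proposition 3.

For the second, put $\mathcal K_1=\Gamma(D^\perp)$, and let $\mathcal K_{k+1}$ be the module generated by $\mathcal K_k$ and $[\mathcal K_1,\mathcal K_k]$. Then $\mathcal K=\bigcup_k\mathcal K_k$. Clearly $\Phi$ preserves $\mathcal K_1$. It preserves $\mathcal K_2$ by (4) and (5).

Suppose that $\Phi$ preserves $\mathcal K_k$, where $k\ge2$. The module $\mathcal K_{k+1}$ is generated by $\mathcal K_k$ and the brackets $[X,Z]$ with $X\in\mathcal K_1$ and $Z\in\mathcal K_k\cap\Gamma D$. The Codazzi equation for $\Phi$ gives
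$$\Phi[X,Z]=[X,\Phi Z]+\nabla_{\Phi Z}X-\nabla_Z(\Phi X).$$
For $Y\in\Gamma E_j$ with $j\neq i$, formula (3) gives
$$(\nabla_ZY)_i=\frac{Y\lambda_i}{\lambda_j-\lambda_i}\,Z.$$
So, modulo $\mathcal K_1$, the last two terms in the expression for $\Phi[X,Z]$ are multiples of $\Phi Z$ and $Z$. Hence $\Phi[X,Z]\in\mathcal K_{k+1}$. ∎

## 4. Proofs of Theorems A and B

We first construct data, in any codimension. For a normal field $\eta$, put $\alpha^\circ=\alpha-\langle\cdot,\cdot\rangle\eta$ and $\Delta=\{Z:\alpha^\circ(Z,\cdot)=0\}$.

**Lemma 5.** *Suppose that $U=\operatorname{grad}u$ is nowhere zero and lies in $\Delta$. Suppose also that either $\nabla^\perp_U\eta=0$, or there is a function $v$ as in Theorem A(b). Put $w=1/|U|$. Then for every function $h$ with $\operatorname{grad}h\in\Delta$, the pair*
$$\varphi=hw,\qquad F=dx(\operatorname{grad}\varphi)-\varphi\eta$$
*is a datum, with tensor $\Phi^h=\operatorname{Hess}(hw)+hwA_\eta$.*

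*Proof.* Let $Z$ be a vector field with values in $\Delta$. Differentiating $\alpha^\circ(Z,\cdot)=0$ gives
$$(\nabla_X\alpha)(Z,Y)=\langle Z,Y\rangle\nabla_X^\perp\eta-\alpha^\circ(\nabla_XZ,Y).$$
The left side is symmetric in $X,Y$. Using this symmetry with $Y=Z$, we get
$$|Z|^2\nabla^\perp_X\eta=\langle Z,X\rangle\nabla_Z^\perp\eta-\alpha^\circ(\nabla_ZZ,X). \tag{10}$$
If $v$ exists, take $X=U$ and let $Z$ be the component of $\operatorname{grad}v$ orthogonal to $U$. This gives $\nabla_U^\perp\eta=0$, which therefore holds in both cases.

Now take $Z=U$ in (10). Since $\nabla_UU=\frac12\operatorname{grad}|U|^2$, we obtain
$$\nabla^\perp_X\eta=\alpha^\circ(\operatorname{grad}\log w,X).$$
The normal part of $dF(X)$ is therefore
$$\alpha^\circ(\operatorname{grad}\varphi,X)-\varphi\nabla_X^\perp\eta=w\,\alpha^\circ(\operatorname{grad}h,X)=0 .$$
The tangential part is $dx(\Phi^hX)$, and clearly $d\varphi=\langle F,dx\rangle$. ∎

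### Proof of Theorem A

**(c) ⇒ (b).** Take two coordinate functions on $S$. Their gradients are tangent to $S$, because the factors are orthogonal.

**(b) ⇒ (a).** Fix a point $p$ and arrange that $u(p)=v(p)=0$. Put $U'=\operatorname{grad}v$. Apply Lemma 5 with $h=u^2$ and with $h=uv$. At $p$ the two tensors are
$$2w\,U\otimes U\qquad\text{and}\qquad w\,(U\otimes U'+U'\otimes U).$$
They do not commute, since $U$ is not an eigenvector of the second.

For constant $e$ and $c$, the datum $(e,\langle e,x\rangle+c)$ has tensor zero. By adding such data we may prescribe $F(p)$ and $\varphi(p)$ freely. Make the two vectors $F(p)$ independent, and the two numbers $\varphi(p)$ small and non-zero. Near $p$ we obtain two pointwise distinct Ribaucour transforms that do not permute.

**(a) ⇒ (c).** Work on an open set carrying two data with $[\Phi,\Psi]\ne0$ everywhere.

*Passing to a tube.* Let $\pi:M\to\Sigma$ be the unit normal bundle, whose points we denote by $\nu$. Near a chosen point and for small $\varepsilon>0$, the map $y=x\circ\pi+\varepsilon\nu$ is a hypersurface with unit normal $\nu$. On vertical vectors, $dy=\varepsilon\,d\nu$. On vectors that are horizontal for the normal connection,
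$$d\nu=-dx\circ A_\nu\circ\pi_*,\qquad dy=dx\circ(I-\varepsilon A_\nu)\circ\pi_*.$$
So the principal spaces of $y$ are the vertical space, if it is non-zero, and the horizontal lifts of the eigenspaces of $A_\nu$.

A datum $(F,\varphi)$ for $x$ gives the datum $(F,\varphi+\varepsilon\langle F,\nu\rangle)$ for $y$. Its tensor $\tilde\Phi$ vanishes on vertical vectors. On the lift of the $\mu$-eigenspace of $A_\nu$, it is the lift of $(1-\varepsilon\mu)^{-1}\Phi$. In particular $[\tilde\Phi,\tilde\Psi]\ne0$.

Shrink $M$ so that the following hold:

- the principal curvatures of $y$ have constant multiplicities;
- $\omega_i$ is nowhere zero for some horizontal principal distribution $D=E_i$;
- the values of the module $\mathcal K$ form a distribution $K$ of constant rank.

Then $K$ is involutive and contains $D^\perp$, hence all vertical vectors. By Proposition 4 it lies in the kernel of the non-zero 2-form $\omega_i$. So its codimension $q$ is at least 2.

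*Descending to $\Sigma$.* Shrink $M$ again so that $K$ has $q$ independent first integrals and $\pi$ has connected fibres. The first integrals descend to functions $u_1,\dots,u_q$ on $\pi(M)$. Put
$$\bar K=\bigcap_k\ker du_k=\pi_*K,\qquad P=\bar K^\perp=\operatorname{span}_k(\operatorname{grad}u_k).$$

Let $\nu\in M$ lie over $p$. The space $\bar K_p$ contains all eigenspaces of $A_\nu$ except $\pi_*D$. So $P_p\subset\pi_*D$, and $A_\nu$ acts on $P_p$ as a scalar. These $\nu$ form an open subset of the unit normal sphere at $p$, so they span the normal space. By linearity, every shape operator acts on $P_p$ as a scalar. Thus
$$\alpha(Z,\cdot)=\langle Z,\cdot\rangle\eta\qquad(Z\in P)$$
for a normal field $\eta$. It is smooth because $\eta=\alpha(Z,Z)$ for unit $Z\in P$.

*The spherical leaves.* Lemma 5 now applies with $u=u_1$, $v=u_2$, and $h$ any function of $u_1,\dots,u_q$. By Proposition 4, $\tilde\Phi^h$ preserves $K=D^\perp\oplus(K\cap D)$. By the description of $\tilde\Phi^h$ above, $\Phi^h$ preserves $\bar K$. Being symmetric, it also preserves $P$.

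Write $\Phi^{\mathbf 1}$ for the tensor given by the constant function 1. For $Z\in P$,
$$(\Phi^h-h\Phi^{\mathbf 1})Z=w\nabla_Z\operatorname{grad}h+(Zh)\operatorname{grad}w+(Zw)\operatorname{grad}h\ \in P .$$
Taking $\bar K$-components gives
$$(\nabla_ZY)_{\bar K}=-\langle Z,Y\rangle(\operatorname{grad}\log w)_{\bar K}$$
for $Y=\operatorname{grad}u_k$. Both sides are tensorial in $Y\in\Gamma P$, so this holds for all such $Y$.

Hence $P$ is integrable, and its leaves are totally umbilical in $\Sigma$. Since $\alpha=\langle\cdot,\cdot\rangle\eta$ on $P$, they are totally umbilical in $\mathbb R^{m+1}$. As $q\ge2$, they are pieces of round spheres or affine planes. The orthogonal integrable distributions $P$ and $\bar K$ give the product in (c). ∎

### Proof of Theorem B

Both conditions are local and invariant under $O(m+2,2)$. Every Legendre immersion is locally equivalent under this group to the lift of an immersed hypersurface [C, Chapter 4]. So we may assume that $f$ is such a lift.

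For a hypersurface, Theorem A(b) says that $\operatorname{grad}u$ and $\operatorname{grad}v$ lie in the same principal space. After shrinking the open set, this is Theorem B(b). By the proof of Theorem A, it is equivalent to the existence on some open set of two data with non-commuting tensors. By (2), these are data with $\omega(\xi,\xi')\ne0$.

Two transforms that do not permute provide such data. Conversely, suppose that $\omega(\xi,\xi')\neq0$ at $p$. Add constant vectors so that $(\xi,\cdot)$ and $(\xi',\cdot)$ are independent functionals on $f(p)$. Lemma 1(ii) then gives two Ribaucour transforms near $p$. They have pointwise distinct sphere congruences and do not permute. ∎

## 5. Consequences and examples

**A pointwise test.** Suppose that, at a dense set of points of $\Sigma$, there is no tangent 2-plane on which all shape operators act as scalars. Then Theorem A(b) fails, so any two Ribaucour transforms of $x$ permute.

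**A test for multiple principal curvatures.** Suppose that, on a dense open set, each bracket map $\Lambda^2E_i^\perp\to E_i$ of a hypersurface has image of codimension at most 1. The functions in Theorem B(b) would have independent gradients in $E_i$ orthogonal to this image. This is impossible, so any two transforms permute.

**Dimension $m\le3$.** If $E_i$ has rank at least 2, the sum of the other curvature distributions has rank at most 1 and is integrable. So permutability fails somewhere exactly when a curvature sphere is multiple on some open set.

**Dimension $m=4$.** Consider a tube around a surface in $\mathbb R^5$. Where $A_\nu$ is not scalar, the multiplicities are $(2,1,1)$, and the vertical distribution has rank 2. There, Theorem B(b) says that the horizontal distribution is integrable on some open set.

- If the surface has flat normal bundle, permutability therefore fails for the tube.
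- Suppose instead that the surface lies in $\mathbb R^4$ and has nowhere zero normal curvature. For $\nu\ne\pm e_5$, the operator $A_\nu$ is not scalar and $R^\perp\nu\ne0$. So any two transforms of the tube permute. There are many of them: Lemma 5, with $u=\langle\nu,e_5\rangle$ and $\eta=-\nu/\varepsilon$, gives data depending on an arbitrary function of $u$.

For the tube around the second surface in $\mathbb R^6$, permutability fails again. The functions $\langle\nu,e_5\rangle$ and $\langle\nu,e_6\rangle$ satisfy Theorem B(b).

## 6. Proof of Theorem C

### Construction of the family

Choose null data $\xi_i\in\Gamma f_i$ by Lemma 1(i), so that $s_i=f\cap\xi_i^\perp$. Regard them as a map $\xi:M\to\operatorname{Hom}(\mathbb R^n,\mathbb E)$, with adjoint $\xi^*$. Since the transforms permute, $\xi^*d\xi$ is closed. So there is a matrix function $\Omega$ with
$$d\Omega=\xi^*d\xi,\qquad \Omega+\Omega^T=\xi^*\xi .$$

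Let $H=\mathbb R^n\oplus\mathbb R^n$ carry the inner product $((a,b),(a',b'))=a\cdot b'+a'\cdot b$. Define a bundle of rank $n+2$ in $\mathbb E\oplus H$ by
$$L=\{(\sigma+\xi a,\ a,\ -\xi^*\sigma-\Omega a):\ \sigma\in f,\ a\in\mathbb R^n\}.$$
It is null because $\Omega+\Omega^T=\xi^*\xi$. The ambient signature is $(m+n+2,n+2)$, so $L^\perp/L$ is positive definite. Hence every null vector of $L^\perp$ lies in $L$.

Let $\psi$ be the section of $L$ given by $\sigma\in\Gamma f$ and a constant $a$. Since $(d\xi^*)\sigma=0$,
$$d\psi=(\tau,0,-\xi^*\tau),\qquad\text{where }\tau=d\sigma+(d\xi)a\perp f .$$
This is orthogonal to $L$. Such sections span $L$, so
$$d\psi\perp L\qquad\text{for all }\psi\in\Gamma L. \tag{11}$$

The maximal null subspaces of $H$ are
$$W_g=\{(a,b):b+a=g(b-a)\},\qquad g\in O(n).$$
Moreover, $\dim(W_g\cap W_h)=n-1$ exactly when $g^{-1}h$ is a reflection.

On the open set of pairs $(p,g)$ with $L_p\cap W_g=0$, define
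$$\Lambda^g=L\cap(\mathbb E\oplus W_g),\qquad f^g=\operatorname{pr}_{\mathbb E}\Lambda^g .$$
There $W_g\cap L^\perp=W_g\cap L=0$, so the natural map $L\to H/W_g\cong W_g^*$ is onto. Its kernel $\Lambda^g$ is thus a smooth bundle of rank 2, and it projects injectively to $\mathbb E$.

Write elements of $\mathbb E\oplus H$ as $\psi=(e,k)$. For sections $\psi,\psi'$ of $\Lambda^g$, the vectors $k$, $k'$ and $dk$ lie in the null space $W_g$. Hence $(e,e')=0$, and $(de,e')=0$ by (11). So $f^g$ is a Legendre map.

### Parts 1 and 2

For $g=1$ the space $W_g$ is $\{a=0\}$, which gives $f$. For the $i$-th coordinate reflection it is $\{b_i=0,\ a_j=0\ (j\ne i)\}$. Since $\Omega_{ii}=0$, this gives $s_i\oplus\mathbb R\xi_i=f_i$. Both are defined on all of $M$.

Let $g^{-1}h$ be a reflection and put $W_0=W_g\cap W_h$. The kernel of $\Lambda^g\to W_g/W_0$ is $\Lambda^g\cap\Lambda^h$, and it is non-zero. So $f^g\cap f^h\ne0$.

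Suppose that $\Lambda^g\ne\Lambda^h$ at a point. Take $(e,k)\in\Lambda^g\setminus\Lambda^h$ and $(e',k')\in\Lambda^h\setminus\Lambda^g$. Then $k\in W_g\setminus W_0$ and $k'\in W_h\setminus W_0$, so $(e,e')=-(k,k')\ne0$. In particular $e'\notin f^g$. Thus
$$f^g(p)\ne f^h(p)\iff\Lambda^g_p\ne\Lambda^h_p. \tag{12}$$

Where this holds, choose a local section $(e',k')$ of $\Lambda^h$ outside $\Lambda^g$. Scale it so that $k'$ is constant modulo $W_0$. Then $dk'\in W_g$, and (11) gives $de'\perp f^g$. By Lemma 1(i), $f^g$ and $f^h$ form a Ribaucour pair. This proves part 1.

An element of $L\cap W_g$ satisfies $\sigma+\xi a=0$. Under the hypothesis of part 2, this forces $\sigma=0$ and $a=0$. This proves part 2.

### Part 3

We use the following form of Sard's theorem [F, 3.4.3]. For a smooth map, the image of the set where the rank is at most $j$ has Hausdorff dimension at most $j$.

Let $\delta=\max_p\dim\bigcap_is_i(p)$, which is 0 or 1. We have $L_p\cap\mathbb E=\bigcap_is_i(p)$. So the orthogonal complement $N_p$ of $\operatorname{pr}_HL_p$ in $H$ has dimension at most $n-2+\delta$.

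Regard $e$ and $k$ as maps on the total space of $L$ with its zero section removed. Let $\mathcal Z=\{e=0\}$. Then $f^g$ fails to be globally defined exactly when $W_g$ contains $k(z)$ for some $z\in\mathcal Z$. Let $z\in\mathcal Z$ lie over $p$. Since $L$ is null and satisfies (11),
$$0\ne k(z)\in N_p,\qquad dk(\ker de_z)\subset N_p. \tag{13}$$
In particular, $\mathcal Z$ is empty if $n-3+\delta<0$.

Let $\mathcal Z_\rho$ be the part of $\mathcal Z$ where $de$ has rank $\rho$. Near a point of $\mathcal Z_\rho$, choose $\rho$ components of $e$ with independent differentials. Their zero set is a submanifold $Y$ that locally contains $\mathcal Z$. At every $z\in\mathcal Z_\rho\cap Y$ we have $T_zY=\ker de_z$. By (13), the map $[k]:Y\to\mathbb P(H)$ has rank at most $n-3+\delta$ at these points.

Countably many such $Y$ cover each $\mathcal Z_\rho$. Hence the set of null lines $[k](\mathcal Z)$ has Hausdorff dimension at most $n-3+\delta$.

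The pairs $(\ell,g)$ with $\ell\subset W_g$ form a smooth fibre bundle over the quadric of null lines $\ell\subset H$. Its fibre is $O(n-1)$. So the exceptional $g$ form a set of Hausdorff dimension at most
$$(n-3+\delta)+\dim O(n-1)=\dim O(n)-2+\delta .$$
This proves part 3.

### Part 4

For a skew matrix $C$ and $I\subset\{1,\dots,n\}$, consider the maximal null subspace
$$W_I^C=\{(a,b):\ a_i=0\ (i\notin I),\quad b_i=(Ca)_i\ (i\in I)\}.$$
For $j\notin I$, the spaces $W_I^C$ and $W^C_{I\cup\{j\}}$ meet in dimension $n-1$. The corresponding members of the family are
$$f_I^C=\Big\{\sigma+\sum_{l\in I}a_l\xi_l:\ \sigma\in f,\quad (\xi_i,\sigma)+\sum_{l\in I}(\Omega_{il}+C_{il})a_l=0\ \ (i\in I)\Big\}. \tag{14}$$
In particular, $f^C_\emptyset=f$ and $f^C_{\{i\}}=f_i$.

*Fourth vertices.* Suppose that $s_i,s_j$ are pointwise distinct. Choose $\sigma_i\in\Gamma s_i$ and $\sigma_j\in\Gamma s_j$ with $(\sigma_i,\xi_j)=(\sigma_j,\xi_i)=1$. Then $f^C_{\{i,j\}}$ is spanned by
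$$\xi_i-(\Omega_{ji}+C_{ji})\sigma_i,\qquad \xi_j-(\Omega_{ij}+C_{ij})\sigma_j .$$
It is pointwise distinct from $f$, $f_i$ and $f_j$, so it is a fourth vertex.

At a fixed point, as $C_{ij}$ varies, it runs through all null planes of $f_i\oplus f_j$ in the ruling of $f$, other than $f$ itself. Every fourth vertex lies in this ruling and is parallel in $f_i\oplus f_j$ [BH, Theorem 3.2]. So it is determined by its value at one point, and all fourth vertices occur.

*Global definition.* The map (14) and its domain depend only on the $\xi_i$, $\Omega_{il}$ and $C_{il}$ with $i,l\in I$. For $I=\{1,\dots,n\}$, the map $C\mapsto W^C_I=\{b=Ca\}$ is a chart of $O(n)$. Apply part 3 to each subcollection $(f_i)_{i\in I}$ and use Fubini's theorem. For almost every $C$, all vertices are then defined on all of $M$.

*Edges.* Fix $p$, $I$ and $j\notin I$, with $f^C_I$ and $f^C_{I\cup\{j\}}$ defined at $p$. By (12), they differ at $p$ exactly when the functional
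$$(\xi_j,\sigma)+\sum_{l\in I}(\Omega_{jl}+C_{jl})a_l$$
is non-zero on the 2-plane of solutions $(\sigma,a)$ in (14). That plane does not depend on the entries $C_{jl}$.

If $a$ vanishes identically on the plane, then $\sigma$ ranges over $f(p)$, and the functional is non-zero because $\xi_j\notin f^\perp$. Otherwise it is non-zero for almost all $(C_{jl})_{l\in I}$.

Let $p$ run through a countable dense subset of $M$. For almost every $C$, adjacent vertices then differ on a dense open set. There they form a Ribaucour pair by part 1. ∎

**Remark (uniqueness).** Suppose that three of the planes $f^C_{I\setminus\{i\}}(p)$, say $P_1,P_2,P_3$, intersect pairwise trivially and span a 5-dimensional space. Any 2-plane meeting all three contains the line $P_1\cap(P_2+P_3)$ and its two analogues, so it is unique. This is the argument of [BH, Theorem 3.7]. Wherever this general position holds at each stage, (14) is therefore the only completion of the given $f$, $f_i$ and $f_{ij}$ to a cube.
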